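% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads
\NoBlackBoxes
\magnification=1200
\define\ad{\operatorname {ad}}

\topmatter
\title A Short Proof of the Kac Conjecture\\ for Locally Extended Affine Lie Algebras
\endtitle

\abstract Morita and Yoshii proved that the suitably scaled form on the rational span of the roots of a locally extended affine Lie algebra is positive semidefinite. We derive this theorem directly from the axioms, with no use of finite or locally finite root systems. The point is that the terms of a shortest expression of a vector as a sum of roots have pairwise nonnegative inner products. The orthogonality of the isotropic roots and the local finiteness of the quotient root system, which were steps in the earlier proof, are obtained as corollaries.
\endabstract
\endtopmatter

\document

\head Introduction
\endhead

The study of extended affine Lie algebras (EALAs) began with the work of H\o egh-Krohn and Torresani [HT]. The axioms impose no positivity on the invariant form, and the Kac conjecture asserts that, after scaling, it nevertheless induces a positive semidefinite form on the span of the roots. Allison, Azam, Berman, Gao and Pianzola established this over $\Bbb C$ [A-P, Thm I.2.14]. Morita and Yoshii [MY1, Thm 3.10] extended it to locally extended affine Lie algebras (LEALAs). For these the base field is any field of characteristic $0$, the Cartan subalgebra may have infinite dimension, and no condition is placed on the isotropic roots. Later work on LEALAs, such as [Nb] and [MY2], rests on their theorem.

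The proof in [MY1], like the one in [A-P], is a reduction to finite root systems. It starts from the results of [A-P] on root strings and reflections, and shows that the anisotropic roots have positive norm. It then bounds the Cartan integers, and uses infinite strings in modules for a Heisenberg algebra to put the isotropic roots in the radical. Next it proves that the roots modulo the radical form a locally finite root system. Positivity is finally taken from the theory of such systems [LN], or from the finite case in [A-P]. Azam's treatment of generalized reductive Lie algebras [Az, \S 1] also passes through finite root systems. In Neher's more general theory [N, \S 6], the conjecture follows from the fact that the roots form an affine reflection system, which is an extension of a locally finite root system.

We show that this reduction is unnecessary. It is enough to know that every root has nonnegative norm, and that two roots with negative inner product add up to a root. For if a vector is written as a sum of as few roots as possible, then no two terms have a negative inner product, and so the vector has nonnegative norm. Both facts about roots come from a single commutator computation. The complete proof consists of Lemmas 2.1, 3.1 and 3.2 and Theorem 3.3. It quotes no other result, not even the representation theory of $sl_2$.

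Several ingredients are borrowed. The computation in Lemma 2.1 is the usual one for a highest weight vector. Lemma 3.1 follows [MY1, Lem.2.2 and 3.1], with a doubling step that removes the need to know that the root system is reduced. The idea of finding a nonintegral Cartan number along a root string comes from [AKY] and [Az, \S 1] (see also [MY1, Prop.3.4]). There it is applied to an infinite string in an isotropic direction, whereas Lemma 3.2 takes two steps in an arbitrary direction. Merging two roots with negative inner product is a classical device for finite root systems [Bo, Ch.VI, \S 1], and shortest sums of roots in such systems are studied in [C]. In those works the form is positive definite from the outset. We know of no earlier use of shortest sums to prove the Kac conjecture.

In the last section we recover the result of [MY1] that the roots modulo the radical form a locally finite irreducible root system.

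\head
\S 1 The axioms of a LEALA
\endhead

Fix a field $F$ of characteristic $0$. Let $L$ be a Lie algebra over $F$ with a symmetric invariant bilinear form $\Cal B$ and an abelian subalgebra $H$ such that
$$L=\bigoplus_{\xi\in H^*}L_\xi,\qquad
L_\xi=\{x\in L\mid [h,x]=\xi(h)x\ \text{for all}\ h\in H\}.$$
Write $R=\{\xi\in H^*\mid L_\xi\neq 0\}$ for the set of {\it roots}; the zero functional is not excluded. The first three axioms of [MY1] are:
\roster
\item"(A1)" $L_0=H$;
\item"(A2)" $\Cal B$ is nondegenerate;
\item"(A3)" each $\xi\in R$ equals $\Cal B(t_\xi,\cdot)|_H$ for some $t_\xi\in H$.
\endroster

By invariance, $\Cal B(L_\xi,L_\eta)=0$ whenever $\xi+\eta\neq 0$. So $\Cal B$ pairs $L_\eta$ and $L_{-\eta}$ nondegenerately. It follows that $R=-R$ and that $\Cal B$ is nondegenerate on $H$. Thus $t_\xi$ is unique, it is defined for every $\xi$ in the $F$-span of $R$, and
$$(\xi,\eta):=\Cal B(t_\xi,t_\eta)=\xi(t_\eta)$$
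is a symmetric bilinear form on that span. We call $(\xi,\xi)$ the {\it norm} of $\xi$. Let $R^\times$ be the set of roots of nonzero norm (the {\it anisotropic} roots), and let $R^0=R\setminus R^\times$ (the {\it isotropic} roots). When $(\alpha,\alpha)\neq 0$, we put
$$\langle\xi,\alpha\rangle:=\frac{2(\xi,\alpha)}{(\alpha,\alpha)}.$$

For $\eta\in R$, choose $e_\eta\in L_\eta$ and $f_\eta\in L_{-\eta}$ with $\Cal B(e_\eta,f_\eta)=1$. Then $[e_\eta,f_\eta]\in L_0=H$, and $\Cal B(h,[e_\eta,f_\eta])=\Cal B([h,e_\eta],f_\eta)=\eta(h)$ for all $h\in H$. Hence
$$[e_\eta,f_\eta]=t_\eta.\tag1.0$$

\definition{Definition 1.1} Following [MY1, Def.1.2], we call $(L,H,\Cal B)$ a {\it LEALA} if it satisfies (A1)--(A3) and:
\roster
\item"(A4)" $\ad x$ is locally nilpotent on $L$ whenever $x\in L_\alpha$ and $\alpha\in R^\times$;
\item"(A5)" $R^\times$ is not the union of two nonempty mutually orthogonal subsets.
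\endroster
A LEALA is an {\it EALA} if $\dim_F H<\infty$, and a {\it null system} if $R^\times=\emptyset$.
\enddefinition

\head
\S 2 A basic computation
\endhead

For the rest of the paper, $(L,H,\Cal B)$ is a LEALA.

\proclaim{Lemma 2.1} Let $\xi,\eta\in R$.
\roster
\item Suppose that $\xi+\eta\notin R$ and $\xi-m\eta\notin R$, where $m$ is a positive integer. Then $2(\xi,\eta)=k(\eta,\eta)$ for some integer $k$ with $0\leq k<m$. In particular, if neither $\xi+\eta$ nor $\xi-\eta$ is a root, then $(\xi,\eta)=0$.
\item Suppose that $\eta\in R^\times$. Then $\langle\xi,\eta\rangle\in\Bbb Z$, and if $\langle\xi,\eta\rangle<0$, then $\xi+\eta\in R$.
\endroster
\endproclaim

\demo{Proof} Put $X=\ad e_\eta$ and $Y=\ad f_\eta$. By (1.0), $[X,Y]$ acts on a root space $L_\mu$ as the scalar $(\mu,\eta)$. Suppose that $x\in L_\mu$ satisfies $Xx=0$ and $Y^kx\neq 0=Y^{k+1}x$ for some $k\geq 0$. Then
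$$0=XY^{k+1}x=\sum_{i=0}^k Y^{k-i}[X,Y]Y^ix=\sum_{i=0}^k(\mu-i\eta,\eta)\,Y^kx,$$
and therefore
$$2(\mu,\eta)=k(\eta,\eta).\tag2.2$$

(1) Any nonzero $x\in L_\xi$ has $Xx=0$ and $Y^mx=0$. So (2.2) holds with $\mu=\xi$ and some $k<m$.

(2) Both $X$ and $Y$ are locally nilpotent by (A4). Take $0\neq z\in L_\xi$, and let $x=X^jz$ be the last nonzero term of $z,Xz,X^2z,\ldots$. Then (2.2) holds with $\mu=\xi+j\eta$ and some $k\geq 0$, that is, $\langle\xi,\eta\rangle=k-2j$. If this integer is negative, then $j\geq 1$, and so $0\neq Xz\in L_{\xi+\eta}$.
\qed
\enddemo

\head
\S 3 Proof of the Kac conjecture
\endhead

Replacing $\Cal B$ by $u\Cal B$, where $0\neq u\in F$, preserves the axioms and divides both $t_\xi$ and $(\cdot,\cdot)$ by $u$. So, as in [MY1], {\it if $R^\times\neq\emptyset$, we scale $\Cal B$ so that some root has positive rational norm.} A null system needs no scaling.

\proclaim{Lemma 3.1} The norm of every root is a nonnegative rational number.
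\endproclaim

\demo{Proof} Let $R_1$ be the set of roots of positive rational norm, and suppose that $R_2=R^\times\setminus R_1$ is nonempty. Then $R_1\neq\emptyset$ by our scaling, so (A5) gives $\alpha\in R_1$ and $\beta\in R_2$ with $(\alpha,\beta)\neq 0$. Since $\langle\alpha,4\alpha\rangle=\frac12$, Lemma 2.1(2) shows that $4\alpha\notin R$. Replacing $\alpha$ by $2\alpha$ if the latter is a root, we may thus assume that $2\alpha\notin R$. In the same way we may assume that $2\beta\notin R$.

The nonzero integers $\langle\beta,\alpha\rangle$ and $\langle\alpha,\beta\rangle$ have quotient $(\beta,\beta)/(\alpha,\alpha)$, which is not a positive rational number. Hence one of them is negative, and $\alpha+\beta\in R$ by Lemma 2.1(2). The same reasoning applied to $-\beta$ gives $\alpha-\beta\in R$. The sum and the difference of these two roots are $2\alpha$ and $2\beta$, which are not roots. So Lemma 2.1(1) yields
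$$0=(\alpha+\beta,\alpha-\beta)=(\alpha,\alpha)-(\beta,\beta),$$
contrary to $\beta\notin R_1$.
\qed
\enddemo

\proclaim{Lemma 3.2} Let $\xi,\eta\in R$. Then $(\xi,\eta)\in\Bbb Q$, and if $(\xi,\eta)<0$, then $\xi+\eta\in R$.
\endproclaim

\demo{Proof} If one of $\xi\pm\eta$ is a root, then expanding its norm gives $(\xi,\eta)\in\Bbb Q$ by Lemma 3.1. If neither is, then $(\xi,\eta)=0$ by Lemma 2.1(1).

Suppose that $(\xi,\eta)<0$ and $\xi+\eta\notin R$. Since $(\eta,\eta)\geq 0$, there is no $k\geq 0$ with $2(\xi,\eta)=k(\eta,\eta)$. By Lemma 2.1(1) with $m=2$, it follows that $\xi-2\eta$ is a root, and so is $\gamma:=2\eta-\xi$. Now
$$\align
2(\eta,\gamma)&=4(\eta,\eta)-2(\xi,\eta)>0,\\
(\gamma,\gamma)-2(\eta,\gamma)&=(\xi,\xi)-2(\xi,\eta)>0.
\endalign$$
Thus $\gamma\in R^\times$ and $0<\langle\eta,\gamma\rangle<1$, which contradicts Lemma 2.1(2).
\qed
\enddemo

Let $V$ be the $\Bbb Q$-span of $R$. We can now prove the theorem of Morita and Yoshii.

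\proclaim{Theorem 3.3} For every LEALA, scaled as above, the form $(\cdot,\cdot)$ is $\Bbb Q$-valued and positive semidefinite on $V$.
\endproclaim

\demo{Proof} The form is $\Bbb Q$-valued by Lemma 3.2. Let $v\in V$. Since $R=-R$, we may assume after clearing denominators that $v$ is a sum of roots. Write
$$v=\xi_1+\cdots+\xi_n\qquad(\xi_i\in R,\ \text{repetitions allowed})$$
with $n$ as small as possible. If $(\xi_i,\xi_j)<0$ for some $i\neq j$, then $\xi_i+\xi_j$ is a root by Lemma 3.2, and $v$ is a sum of $n-1$ roots. So $(\xi_i,\xi_j)\geq 0$ for $i\neq j$, and the same holds for $i=j$ by Lemma 3.1. Hence
$$(v,v)=\sum_{i,j}(\xi_i,\xi_j)\geq 0.\qed$$
\enddemo

Let $V^0$ be the radical of the form on $V$. The following statement contains [MY1, Prop.3.4 and Cor.3.5].

\proclaim{Corollary 3.4} The radical $V^0$ is the $\Bbb Q$-span of $R^0$. In particular, $(R,R^0)=0$, and the form vanishes on $V$ for a null system.
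\endproclaim

\demo{Proof} Let $\delta\in R^0$ and $w\in V$. Then $0\leq(w+t\delta,w+t\delta)=(w,w)+2t(w,\delta)$ for all $t\in\Bbb Q$, so $(w,\delta)=0$. Conversely, suppose that $v\in V^0$ in the proof of Theorem 3.3. Then all the nonnegative terms $(\xi_i,\xi_j)$ vanish, and so every $\xi_i$ is isotropic.
\qed
\enddemo

\example{Remark 3.5} (1) A rational symmetric matrix that is positive semidefinite over $\Bbb Q$ is also positive semidefinite over $\Bbb R$. Applying this to Gram matrices of roots, we get positivity on $V\otimes_{\Bbb Q}\Bbb R$. For $F=\Bbb C$ we likewise get positivity on the real span of $R$, which is the setting of [A-P].

(2) Axiom (A1) was needed only for the nondegeneracy of $\Cal B$ on $H$ and for the existence of elements satisfying (1.0). Both are provided by the axioms of Neher's invariant affine reflection algebras [N, \S 1]. So the proof applies unchanged to those algebras whenever (A5) holds.
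\endexample

\head
\S 4 The quotient root system
\endhead

This section is not needed for Theorem 3.3. Let $\bar V=V/V^0$, and let $\bar R$ be the image of $R$ in $\bar V$. The induced form on $\bar V$ is positive definite. We deduce [MY1, Prop.3.7] by the counting argument of [A-P] and [MY1, Prop.3.7 and 4.2].

\proclaim{Proposition 4.1} The set $\bar R$ is a locally finite irreducible root system in $\bar V$. It is finite if $L$ is an EALA.
\endproclaim

\demo{Proof} By Corollary 3.4, the nonzero elements of $\bar R$ are the images of the anisotropic roots. So integrality is Lemma 2.1(2), and irreducibility is (A5). It remains to check stability under reflections and the finiteness assertions.

Let $\xi\in R$ and $\eta\in R^\times$. The reflected vector $\xi-\langle\xi,\eta\rangle\eta$ is unchanged when $\eta$ is replaced by $-\eta$, so we may assume that $\langle\xi,\eta\rangle\geq 0$. In the proof of Lemma 2.1(2) we then have $k\geq 2j$, and hence $0\leq k-j\leq k$. Thus $Y^{k-j}x$ is a nonzero vector of weight $\xi-(k-2j)\eta=\xi-\langle\xi,\eta\rangle\eta$, which is therefore a root.

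For $\alpha,\beta\in R^\times$, the integers $\langle\beta,\alpha\rangle$ and $\langle\alpha,\beta\rangle$ vanish together, and their product lies between $0$ and $4$ by the Cauchy--Schwarz inequality. Since $(R^0,R)=0$, we get $|\langle\xi,\alpha\rangle|\leq 4$ for all $\xi\in R$. So for any $\alpha_1,\ldots,\alpha_r\in R^\times$, the map
$$\varphi:\bar\xi\mapsto(\langle\xi,\alpha_1\rangle,\ldots,\langle\xi,\alpha_r\rangle)$$
takes at most $9^r$ values on $\bar R$.

Given a finite-dimensional subspace $\bar W$ of $\bar V$, choose the $\alpha_i$ so that their images form a basis of the span of $\bar R\cap\bar W$. By positive definiteness $\varphi$ is injective on $\bar R\cap\bar W$, so this set is finite. If $\dim_F H<\infty$, choose the $\alpha_i$ to span the $F$-span of $R^\times$. Then $\varphi(\bar\xi)=\varphi(\bar\eta)$ makes $\xi-\eta$ orthogonal to $R^\times$ as well as to $R^0$, so $\bar\xi=\bar\eta$. Hence $\bar R$ is finite.
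\qed
\enddemo

\Refs \widestnumber\key{AKY1}

\ref\key A-P
\by B.N. Allison, S. Azam, S. Berman, Y. Gao, A. Pianzola
\book Extended Affine Lie Algebras and Their Root Systems
\bookinfo Memoirs Amer. Math. Soc. {\bf 126}, no. 603
\yr 1997
\endref

\ref\key AKY
\by S. Azam, V. Khalili, M. Yousofzadeh
\paper Extended affine root systems of type BC
\jour J. Lie Theory \vol 15 \yr 2005 \pages 145--181
\endref

\ref\key Az
\by S. Azam
\paper Generalized reductive Lie algebras, connections with extended affine Lie algebras and Lie tori
\paperinfo arXiv:math/0403013
\endref

\ref\key Bo
\by N. Bourbaki
\book Groupes et alg\`ebres de Lie, Chap. IV, V, VI
\publ Hermann, Paris \yr 1968
\endref

\ref\key C
\by R. Chiriv\`\i
\paper Root polytope and partitions
\paperinfo arXiv:1210.8379
\endref

\ref\key HT
\by R. H\o egh-Krohn, B. Torresani
\paper Classification and construction of quasi-simple Lie algebras
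\jour J. Funct. Anal. \vol 89 \yr 1990 \pages 106--136
\endref

\ref\key LN
\by O. Loos, E. Neher
\book Locally finite root systems
\bookinfo Memoirs Amer. Math. Soc. {\bf 171}, no. 811
\yr 2004
\endref

\ref\key MY1
\by J. Morita, Y. Yoshii
\paper Locally extended affine Lie algebras
\jour J. Algebra \vol 301 \yr 2006 \pages 59--81
\finalinfo (numbering as in arXiv:math/0412310)
\endref

\ref\key MY2
\by J. Morita, Y. Yoshii
\paper Locally loop algebras and locally affine Lie algebras
\paperinfo arXiv:1208.2104
\endref

\ref\key N
\by E. Neher
\paper Extended affine Lie algebras and other generalizations of affine Lie algebras -- a survey
\paperinfo arXiv:0805.3460
\endref

\ref\key Nb
\by K.-H. Neeb
\paper Unitary highest weight modules of locally affine Lie algebras
\paperinfo arXiv:0904.0134
\endref

\endRefs
\enddocument
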